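\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=2pt,topsep=4pt}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Halting Progress:\\ Bayesian Implementation Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that no algorithm can tell, from a finite environment and a social choice function, whether some deterministic mechanism has that function as its only Bayesian equilibrium outcome. Nor can one tell whether a finite mechanism does. This holds with two agents and private values, in pure and in mixed strategies. Hence no checkable condition characterizes Bayesian implementation, and no computable bound limits the messages a designer needs. When lotteries are allowed, it is undecidable whether a principal can guarantee a given payoff across all equilibria, even with private values and independent types.
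\end{abstract}

A principal wants some privately informed agents to reach certain outcomes, and she chooses the game they play. If she needs only one equilibrium to be right, the revelation principle reduces her problem to a finite list of incentive constraints. If she needs every equilibrium to be right, she may have to supply extra messages whose sole purpose is to upset the wrong ones. When the agents have complete information and play pure strategies, a finite test still tells her whether she can succeed. When they have private information, \citet{Jackson1991} provides a test for three or more agents in \textit{economic} environments, roughly those in which interests always conflict. In general environments, his necessary conditions and his sufficient conditions do not meet.

What condition closes the gap? And when can the principal make do with finitely many messages?

I show that \textbf{neither question has an answer that can be checked}. The model is the classical one. There are finitely many types and outcomes, the agents share a prior, and a mechanism assigns an outcome to each profile of messages. From any Turing machine I construct a social choice function for two agents with private values. If the machine accepts, a finite mechanism implements the function. If it runs forever, only infinite mechanisms do. If it rejects, none does.

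It follows that every checkable necessary condition for implementation fails to be sufficient, and every checkable sufficient condition fails to be necessary. It makes no difference whether mixed equilibria are counted. Very little private information is involved, since it is always common knowledge that the type profile is one of at most four.

My second result lets the principal use lotteries and asks less of her mechanism: every equilibrium need only give her a specified expected payoff. This problem is also undecidable, with two agents, private values, and independent types. I do not settle the decidability of implementing a single social choice function when lotteries are allowed.

I adapt one device, an additional message, from \citet{Whitmeyer2026}. To show that the revelation principle requires optimism, he designs an environment that dictates the outcome rule of any successful direct mechanism. In that mechanism the agents coordinate on shifting their reports around a circle, and one additional message removes all the unwanted equilibria. I also use coordination on shifts to dictate the outcome rule, and a few additional messages to remove what remains. My environment dictates the outcome rule of \textit{every} successful mechanism, however many messages it has.

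\subsection*{Related papers}

The gap that \citet{Maskin1999} left between necessity and sufficiency for Nash implementation was closed by \citet{MooreRepullo1990} and \citet{DuttaSen1991}. In a finite environment, their conditions can be checked by inspecting finitely many sets.\footnote{See also \citet{Sjostrom1991}.} Under incomplete information, incentive compatibility and Bayesian monotonicity are necessary, and the known converses restrict the environment or strengthen the conditions.\footnote{See \citet{PostlewaiteSchmeidler1986}, \citet{PalfreySrivastava1989}, and \citet{Jackson1991}. \citet{DuttaSen1994b} treat two agents. \citet{SerranoVohra2010} and \citet{Kunimoto2019} treat mixed equilibria.} My first theorem shows that no checkable condition can play the role of Moore and Repullo's on the unrestricted domain.

The closest result is that of \citet{DuttaSen1994a}, who exhibit a finite environment in which a social choice function can be implemented only by an infinite mechanism. I owe to them the idea that a message added to break one equilibrium can create another, without end.\footnote{Eliminating equilibria by adding messages is the method of \citet{MookherjeeReichelstein1990}.} Their example is one instance of this regress. I show that the regress can carry out any computation.

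The demand for finite mechanisms goes back at least to \citet{Jackson1992}. Positive results use lotteries together with transfers or similar rewards, as in \citet{AbreuMatsushima1992} for approximate implementation and \citet{CKSX2022} for exact implementation under complete information. The survey of \citet{Novikov2026} lists implementation by finite mechanisms under incomplete information among the main unsolved problems of the field. When only one equilibrium has to be right, optimal design is a linear program if lotteries are allowed and NP-complete if they are not \citep{ConitzerSandholm2002}.

Finally, the way I store a computation is borrowed from logic. \citet{Buchi1962} and \citet{KahrMooreWang1962} use a successor operation to index both coordinates of an array. The corresponding inseparability result for finite models of first-order sentences is due to Trakhtenbrot; see \citet{BGG1997}. My contribution is to enforce such an array by incentives without leaving any unwanted equilibrium, pure or mixed.

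\section{Sketches}\label{sec:sketches}

Think of a mechanism for two agents as a table. Agent 1 picks a row, agent 2 picks a column, and the entry is the outcome. I divide the types into blocks and make the block common knowledge. The principal must use one table for all blocks, so each block can impose a requirement on it. I need two kinds of requirement.

The first makes the table grow. Take a block with one type for each agent. Outcome $x$ is agent 2's favorite, and agent 1 ranks only the outcomes in a set $B$ above it. The principal does not want $x$ in this block. Any cell containing $x$ is then an unwanted equilibrium unless its column also contains an outcome in $B$.

Now mark some outcomes ``shift 0'' and others ``shift 1.'' Require every row with a shift 0 to have a shift 1, and every column with a shift 1 to have a shift 0. A single cell with shift 0 then generates a staircase
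\[
(r_0,c_0),\ (r_0,c_1),\ (r_1,c_1),\ (r_1,c_2),\ \ldots
\]
along which the two shifts alternate. In a finite table the staircase must revisit a row, as in Table~\ref{tab:shifts}.

\begin{table}[ht]
\centering
$\begin{array}{c|ccccc}
 & c_0&c_1&c_2&c_3&c_4\\ \hline
r_0&0&1&*&*&*\\
r_1&*&0&1&*&*\\
r_2&*&*&0&1&*\\
r_3&*&*&*&0&1\\
r_4&*&1&*&*&0
\end{array}$
\caption{A staircase that closes into a circle. Each outcome, including those marked $*$, also carries a piece of a computation.}
\label{tab:shifts}
\end{table}

The second requirement forbids a given $2\times2$ pattern. Take a block with two types for each agent. Let each type's favorite outcomes be the entries in his own row or column of the pattern. If the pattern appears anywhere in the table, the four types can play it and all obtain their highest payoffs. No further message can upset that equilibrium. Since a single column certifies that two rows are consecutive on the staircase, forbidden patterns can restrict how the entry at $(r_{k+1},c_l)$ relates to the entry at $(r_k,c_l)$. The same goes for consecutive columns. That is enough to make the table follow a Turing machine.

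I must also show that a table meeting these requirements suffices for implementation. As it stands, it may have many other equilibria, including ones in which the agents mix widely. So I add \textit{exits}. An agent who takes his block's exit gets a safe payoff of 90, against 100 from coordinating, and leaves zero to an opponent who does not take it. If one type exits, the others follow. If every type sometimes stays, then they must all coordinate with probability close to one. In a pattern block, this would reveal a copy of the forbidden pattern. In a growth block, it would concentrate play on one cell, from which an agent would move one step along the staircase.

\subsection{Lotteries}

Lotteries break the growth argument, because a small chance of $B$ is enough to tempt an agent away from $x$. For the second theorem I therefore write the requirements into the principal's payoff. Types who are indifferent among all outcomes may send any message, so in her worst equilibrium they search the table for violations. Two other types are rewarded for finding the next step of the staircase. The machine is deterministic, so each piece of the computation is fixed by the preceding ones. The principal cannot hedge among several continuations by randomizing.

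\section{The Design Problem}\label{sec:model}

An \textit{environment} $E$ consists of $n\geq2$ agents, a finite set $T_i$ of types for each, a prior $p$ on $T\coloneqq\prod_iT_i$, a finite set $X$ of outcomes, and utilities $u_i\colon X\times T\to\R$. Every type has positive probability, but some type profiles may have none. Values are \textit{private} if $u_i(x,t)$ depends only on $x$ and $t_i$. Types are \textit{independent} if $p$ is the product of its marginals. A \textit{social choice function} is a map $f\colon T\to X$. Whenever an environment is the input or output of an algorithm, its numerical data are rational.

\subsection{Main setting}

A \textit{mechanism} consists of nonempty message sets $A_i$ and an outcome rule $g\colon\prod_iA_i\to X$. It is \textit{finite} if every $A_i$ is finite. A strategy assigns to each type a countably supported distribution over messages, and a type \textit{uses} the messages to which he gives positive probability. In a \textit{Bayesian Nash equilibrium (BNE)}, every message that a type uses maximizes his conditional expected utility. A BNE is \textit{pure} if each type uses one message, and \textit{strict} if that message is his only best reply.

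\begin{definition}
A mechanism \textit{implements $f$ in mixed strategies} if it has a BNE and every BNE produces $f(t)$ with probability one at every $t$ with $p(t)>0$. It \textit{implements $f$ in pure strategies} if the same holds with ``pure BNE'' in place of ``BNE.''
\end{definition}

Every statement below about implementation holds under both definitions.

\subsection{Lotteries}

A \textit{random mechanism} has finite message sets and an outcome rule $g\colon\prod_iA_i\to\Delta(X)$. Give the principal a payoff function $v\colon X\times T\to\R$. The \textit{guarantee} of a random mechanism is her lowest expected payoff over its BNE, and $\Pi^*$ denotes the supremum of all guarantees. This is the problem of \citet{Whitmeyer2026} for a principal who evaluates each mechanism at its worst equilibrium.

\subsection{Machines}

A \textit{machine} is a deterministic Turing machine started on a blank tape. It either halts and accepts, halts and rejects, or runs forever. I use two standard facts \citep[see][]{Rogers1967}.\footnote{Both follow from the recursion theorem, which lets a machine run the supposed algorithm on its own description and then do the opposite.}
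\begin{enumerate}[label=\textnormal{(U\arabic*)}]
\item\label{U1} No algorithm decides whether a machine with no rejecting state accepts.
\item\label{U2} No algorithm that always terminates says yes to every machine that accepts and no to every machine that rejects.
\end{enumerate}

A condition on pairs $(E,f)$ is \textit{checkable} if some algorithm decides whether it holds. Incentive compatibility and Bayesian monotonicity are checkable. By \citet{Tarski1951}, so is any explicitly given condition built from polynomial inequalities by quantifying over finite sets and over finitely many lotteries or mixed deceptions.

\section{The Impossibilities}\label{sec:main}

The three things a machine can do correspond to the three possible answers to an implementation problem.

\begin{theorem}\label{thm:main}
There is an algorithm that turns each machine into a two-agent environment with private values and a social choice function $f$ such that:
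\begin{enumerate}
\item If the machine accepts, a finite mechanism implements $f$.
\item If it runs forever, a mechanism with countably many messages implements $f$, but no finite mechanism does.
\item If it rejects, no mechanism implements $f$.
\end{enumerate}
In the first two cases, the mechanism can be chosen to have a unique BNE, which is strict.
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold even for two agents with private values.
\begin{enumerate}
\item Every checkable condition that is necessary for implementation by a finite mechanism holds for some $(E,f)$ that no mechanism implements.
\item Every checkable condition that is sufficient for implementation fails for some $(E,f)$ that a finite mechanism implements.
\item No algorithm decides whether a finite mechanism implements $f$, even given that some mechanism does.
\item No computable function of $|T|$ and $|X|$ bounds the number of messages in a smallest finite implementing mechanism, when there is one.
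\end{enumerate}
\end{corollary}

With lotteries, the difficulty reappears in the principal's value.

\begin{theorem}\label{thm:lotteries}
There is an algorithm that turns each machine into a two-agent environment with private values and independent types, and a payoff function for the principal, such that $\Pi^*\leq0$ and:
\begin{enumerate}
\item Some random mechanism has guarantee $0$ if and only if the machine accepts.
\item If the machine rejects, then $\Pi^*<0$.
\end{enumerate}
Consequently, no algorithm decides whether $\Pi^*\geq0$, and none decides whether some random mechanism has a nonnegative guarantee.
\end{theorem}

This theorem uses several types who are indifferent among all outcomes. It concerns exact comparisons, and I make no claim about approximating $\Pi^*$.

\subsection{Other environments}

The environment behind Theorem~\ref{thm:main} has type profiles of probability zero, ties in the agents' rankings, and only two agents. Each of these features can be removed separately.

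\begin{proposition}\label{prop:variants}
Theorem~\ref{thm:main} remains true if its class of environments is replaced by any one of the following.
\begin{enumerate}
\item Two agents with interdependent values and independent, uniformly distributed types.
\item Two agents with interdependent values and strict rankings of $X$ at every type profile. Here the conclusions survive all sufficiently small changes in utilities.
\item Any fixed number $n\geq3$ of agents with private values. If $n\geq4$, each agent's type can be known to another agent.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:variants}.

\section{Implementation proof}\label{sec:implementation}

I begin by writing the computation as an array. Let $\N=\{0,1,\ldots\}$. Take a finite set $W$ of \textit{tiles} and, for each $w\in W$, two sets $H(w),V(w)\subseteq W$. An array $\tau\colon\N^2\to W$ \textit{fits} if
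\[
\tau(k+1,l)\in H(\tau(k,l))\quad\text{and}\quad\tau(k,l+1)\in V(\tau(k,l))\qquad\text{for all }k,l\in\N.
\]
It is \textit{eventually periodic} if there are $K,N\geq1$ such that
\begin{equation}\label{eq:periodic}
\tau(k+N,l)=\tau(k,l)\quad\text{and}\quad\tau(l,k+N)=\tau(l,k)\qquad\text{for all }k\geq K,\ l\geq0.
\end{equation}

\begin{lemma}\label{lem:array}
From a machine one can compute $W$, $H$, $V$, and a tile $w_0$ for which there is an array $\tau$ with $\tau(0,0)=w_0$ satisfying:
\begin{enumerate}
\item For $(k,l)\neq(0,0)$,
\[
H(\tau(k-1,l))\cap V(\tau(k,l-1))\subseteq\{\tau(k,l)\},
\]
where a set involving the index $-1$ is read as $W$.
\item $\tau$ fits if and only if the machine does not reject.
\item $\tau$ is eventually periodic if the machine accepts, and is not if it runs forever.
\end{enumerate}
\end{lemma}

This encoding is routine, and I give it in Appendix~\ref{app:array}. Fix a machine and these objects from now on.

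\medskip\noindent\textbf{Outcomes.}
There are six \textit{labels}: $0,1,2$, and the \textit{exits} $C_1,C_2,C_3$. The set $X$ consists of two kinds of outcome.
\begin{itemize}
\item An \textit{exit outcome} is a pair $(a,b)$ of labels, at least one of which is an exit.
\item A \textit{tile outcome} is a tuple $(a,b,s,w)$ with labels $a,b\in\{0,1,2\}$, a \textit{shift} $s\in\{0,1,*\}$, and a tile $w\in W$. I require $a=b$ if $s=0$, and $a\neq b$ if $s=1$.
\end{itemize}
In both cases, $a$ is agent 1's label and $b$ is agent 2's. Let $J_s$ be the set of tile outcomes with shift $s$. Let $Y(S)$ be the set of tile outcomes whose tile lies in $S\subseteq W$, and write $Y(w)$ for $Y(\{w\})$. Put $x^\circ\coloneqq(0,0,0,w_0)$.

The next lemma says when a table must contain the computation. To use it later for lotteries, I let a \textit{table} be any map $G$ from a product $A_1\times A_2$ to the nonempty subsets of $X$. I write $r$ for elements of $A_1$ (rows) and $c$ for elements of $A_2$ (columns).

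\begin{lemma}\label{lem:table}
Let $I_0,I_1\subseteq X$ with $x^\circ\in I_0$. Suppose that a table $G$ satisfies the following for all rows, columns, and tiles.
\begin{enumerate}[label=\textnormal{(T\arabic*)}]
\item\label{T1} Some entry equals $\{x^\circ\}$.
\item\label{T2} A row with an entry contained in $I_0$ has an entry contained in $I_1$. A column with an entry contained in $I_1$ has an entry contained in $I_0$.
\item\label{T3} If $G(r,c)\subseteq I_1$, $G(r',c)\subseteq I_0$, and $G(r,c')\subseteq Y(w)$, then $G(r',c')\subseteq Y(H(w))$.
\item\label{T4} If $G(r,c)\subseteq I_0$, $G(r,c')\subseteq I_1$, and $G(r',c)\subseteq Y(w)$, then $G(r',c')\subseteq Y(V(w))$.
\end{enumerate}
Then the machine does not reject. If $A_1$ is finite, it accepts.
\end{lemma}

The proof, in Appendix~\ref{app:table}, follows the staircase. I now build an environment that imposes these properties.

\medskip\noindent\textbf{Rules.}
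A \textit{growth rule} is a triple $(i,x,B)$, equal either to $(2,x,J_1)$ with $x\in J_0$ or to $(1,x,J_0)$ with $x\in J_1$. Agent $i$ is its \textit{mover}. A mechanism \textit{obeys} the rule if, at every message profile with outcome $x$, the mover can obtain an outcome in $B$ by changing his own message.

A \textit{pattern rule} is a $2\times2$ matrix $P$ of outcomes that satisfies
\begin{equation}\label{eq:diagonals}
P_{11}\neq P_{22}\quad\text{and}\quad P_{12}\neq P_{21}
\end{equation}
and has one of the following forms.
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item\label{P1} $P=\left(\begin{smallmatrix}x&y\\x&y\end{smallmatrix}\right)$ for tile outcomes $x,y$ that give agent 1 different labels, or $P=\left(\begin{smallmatrix}x&x\\y&y\end{smallmatrix}\right)$ for tile outcomes that give agent 2 different labels.
\item\label{P2} $P_{11}\in J_1$, $P_{21}\in J_0$, $P_{12}\in Y(w)$, and $P_{22}\notin Y(H(w))$, for some $w$.
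\item\label{P3} $P_{11}\in J_0$, $P_{12}\in J_1$, $P_{21}\in Y(w)$, and $P_{22}\notin Y(V(w))$, for some $w$.
\end{enumerate}
A matrix $P$ \textit{occurs} in a mechanism if there are messages $r_1,r_2,c_1,c_2$, not necessarily distinct, with $g(r_\alpha,c_\beta)=P_{\alpha\beta}$ for all $\alpha,\beta\in\{1,2\}$. A mechanism \textit{obeys} a pattern rule if the matrix does not occur in it.

\medskip\noindent\textbf{The environment.}
The types are divided into blocks. Each type $t_i$ has an \textit{assigned label} $\kappa(t_i)$ and \textit{likes} certain outcomes.
\begin{itemize}
\item The \textit{seed block} has one type for each agent. Both are assigned the label $0$ and like nothing.
\item Each growth rule $(i,x,B)$ has a block with one type for each agent. Both are assigned $C_1$ and like only $x$.
\item Each pattern rule $P$ has a block with two types for each agent. Type $\alpha\in\{1,2\}$ of agent 1 likes $P_{\alpha1}$ and $P_{\alpha2}$. Type $\beta\in\{1,2\}$ of agent 2 likes $P_{1\beta}$ and $P_{2\beta}$. All four are assigned the first exit that appears in no entry of $P$. There is one, because at most one entry is an exit outcome.
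\end{itemize}
The prior is uniform on the pairs of types that belong to the same block. Utilities are
\[
u_i(y,t_i)\coloneqq
\begin{cases}
200,&\text{$t_i$ is the mover's type in the block of $(i,x,B)$, and $y\in B$},\\
100,&\text{$t_i$ likes $y$},\\
90,&\text{agent $i$'s label in $y$ is $\kappa(t_i)$},\\
0,&\text{otherwise}.
\end{cases}
\]
These cases are disjoint, and values are private. Finally, let $f(t)\coloneqq x^\circ$ if both types are in the seed block, and $f(t)\coloneqq(\kappa(t_1),\kappa(t_2))$ otherwise.

\begin{lemma}\label{lem:necessity}
If a mechanism implements $f$, then the table $G(r,c)\coloneqq\{g(r,c)\}$ satisfies \ref{T1}--\ref{T4} with $I_0=J_0$ and $I_1=J_1$.
\end{lemma}

\noindent\textbf{Shift mechanisms.}
Suppose that $\tau$ fits. Choose a set $Z$ and a successor map $k\mapsto k^+$ in one of two ways. The first is $Z=\N$ with $k^+=k+1$. The second is available when \eqref{eq:periodic} holds, in which case I may take $N$ even. Let $Z=\{0,\ldots,K+N-1\}$, with $k^+=k+1$ except that $(K+N-1)^+=K$. Either way,
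\begin{equation}\label{eq:fit}
\tau(r^+,c)\in H(\tau(r,c))\quad\text{and}\quad\tau(r,c^+)\in V(\tau(r,c))\qquad\text{for all }r,c\in Z.
\end{equation}
Let $\lambda(0)=0$, and for $k>0$ let $\lambda(k)$ be $1$ if $k$ is odd and $2$ if $k$ is even. Then $\lambda(k^+)\neq\lambda(k)$ for every $k\in Z$. For an exit $e$, let $\lambda(e)=e$.

The \textit{shift mechanism} gives each agent the messages $Z\cup\{C_1,C_2,C_3\}$. If $r$ or $c$ is an exit, then $g(r,c)\coloneqq(\lambda(r),\lambda(c))$. Otherwise,
\[
g(r,c)\coloneqq\bigl(\lambda(r),\lambda(c),s,\tau(r,c)\bigr),\qquad\text{where}\quad
s=\begin{cases}0,&c=r,\\1,&c=r^+,\\ {*},&\text{otherwise}.\end{cases}
\]
Let $\sigma^*$ be the profile in which each type $t_i$ sends the message $\kappa(t_i)$. It produces $f(t)$ at every $t\in T$.

\begin{lemma}\label{lem:sufficiency}
In a shift mechanism, $\sigma^*$ is a strict BNE. It is the only strategy profile in which no type can gain more than $2$ by replacing a message he uses with another. In particular, it is the only BNE.
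\end{lemma}

I prove these two lemmas in Appendices~\ref{app:necessity} and~\ref{app:sufficiency}.

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The environment and $f$ are finite and are computed from $W$, $H$, $V$, and $w_0$ alone. If the machine does not reject, then $\tau$ fits, so the shift mechanism with $Z=\N$ exists. If the machine accepts, then $\tau$ is also eventually periodic, so a finite shift mechanism exists. By Lemma~\ref{lem:sufficiency}, these mechanisms implement $f$ with a unique, strict BNE.

Conversely, suppose a mechanism implements $f$. By Lemmas~\ref{lem:necessity} and~\ref{lem:table}, the machine does not reject, and it accepts if the mechanism is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A condition contradicting (i) or (ii) would hold for the pairs $(E,f)$ built from accepting machines and fail for those built from rejecting machines. This violates \ref{U2}. For (iii), restrict attention to machines with no rejecting state and apply \ref{U1}.

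For (iv), suppose there were such a bound. Given a machine, search the finitely many mechanisms within the bound for one whose table satisfies \ref{T1}--\ref{T4} with $I_s=J_s$. If the machine accepts, the search succeeds by Theorem~\ref{thm:main} and Lemma~\ref{lem:necessity}. If the search succeeds, the machine accepts by Lemma~\ref{lem:table}. This violates \ref{U1}.
\end{proof}

\section{Lottery proof}\label{sec:lotteries}

Keep the outcomes of \S\ref{sec:implementation}. Put $z\coloneqq(C_1,C_1)$ and $I_s\coloneqq J_s\cup\{z\}$ for $s=0,1$. Each agent now has the following types.
\begin{itemize}
\item Two \textit{anchors}, $\mathsf z$ and $\mathsf o$. Type $\mathsf z$ gets utility 1 when his label in the outcome is $C_1$, and type $\mathsf o$ gets 1 when it is $0$.
\item A \textit{seeker} $\mathsf s$. Agent 1's seeker gets 1 from outcomes in $I_0$, and agent 2's gets 1 from outcomes in $I_1$.
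\item \textit{Idle} types $\mathsf h$, $\mathsf p$, and $(w,\alpha)$ for $w\in W$ and $\alpha\in\{1,2,3,4\}$.
\end{itemize}
All other utilities are zero, so the idle types are indifferent among all outcomes. Types are independent. Type $\mathsf h$ has probability $3/4$, and the others share the remainder equally.

Given a random mechanism and a strategy profile, let $[B]_{t_1,t_2}$ be the probability that the outcome lies in $B$, conditional on the type profile $(t_1,t_2)$. Write $[B]^w_{\alpha\beta}$ when that profile is $((w,\alpha),(w,\beta))$. Define the \textit{scores}
\begin{align*}
\Pi_0&\coloneqq[\{z\}]_{\mathsf z,\mathsf z}-1,&
\Pi_2&\coloneqq2-3[I_0]_{\mathsf h,\mathsf p}+[I_1]_{\mathsf h,\mathsf s},\\
\Pi_1&\coloneqq[\{x^\circ\}]_{\mathsf o,\mathsf o}-1,&
\Pi_3&\coloneqq2-3[I_1]_{\mathsf p,\mathsf h}+[I_0]_{\mathsf s,\mathsf h}.
\end{align*}
For each tile $w$, define two more scores:
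\begin{gather}
2-[I_1]^w_{11}-[I_0]^w_{21}-[Y(w)]^w_{12}+[Y(H(w))]^w_{22},\label{eq:hscore}\\
2-[I_0]^w_{33}-[I_1]^w_{34}-[Y(w)]^w_{43}+[Y(V(w))]^w_{44}.\label{eq:vscore}
\end{gather}
Number these $\Pi_4,\ldots,\Pi_m$. Choose $v$ so that the principal's expected payoff is
\[
(3m+1)\Pi_0+\sum_{j=1}^m\Pi_j.
\]
This is possible because the prior has full support: $[B]_{t'}$ is the expectation of $\mathbf 1\{x\in B,\ t=t'\}/p(t')$.

\begin{lemma}\label{lem:scores}
In every BNE of a finite shift mechanism, every score is nonnegative.
\end{lemma}

For an arbitrary random mechanism, define $Q_j$ as follows. First maximize $\Pi_j$ over the pure messages of the anchors and seekers that appear in it. Then minimize the result over the pure messages of the idle types that appear in it. For example, writing $g(B\mid r,c)$ for the probability of $B$ after $(r,c)$,
\[
Q_2=\min_{r,c}\Bigl(2-3g(I_0\mid r,c)+\max_{c'}g(I_1\mid r,c')\Bigr).
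\]

\begin{lemma}\label{lem:guarantee}
Every random mechanism has guarantee at most $0$. If its guarantee is at least $-\varepsilon$, then $Q_j\geq-\varepsilon$ for $j=1,\ldots,m$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lotteries}.

\begin{proof}[Proof of Theorem~\ref{thm:lotteries}]
Lemma~\ref{lem:guarantee} gives $\Pi^*\leq0$. If the machine accepts, a finite shift mechanism exists, and its guarantee is $0$ by Lemma~\ref{lem:scores}.

Conversely, suppose a random mechanism has guarantee $0$, and let $G(r,c)$ be the support of $g(r,c)$. By Lemma~\ref{lem:guarantee}, $Q_j\geq0$ for all $j\geq1$. The inequality for $Q_1$ gives \ref{T1}. In every later score, if the probabilities with negative coefficients equal one, the score is nonnegative only when the remaining probability equals one. Hence $Q_2$ and $Q_3$ give \ref{T2}, while \eqref{eq:hscore} and \eqref{eq:vscore} give \ref{T3} and \ref{T4}. By Lemma~\ref{lem:table}, the machine accepts. This proves (i).

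Now suppose only that $\Pi^*=0$. For each integer $\nu\geq1$, take a random mechanism $g^\nu$ with guarantee at least $-1/\nu$. Form a table whose rows are sequences $r=(r^\nu)$, with $r^\nu$ a row of $g^\nu$, and whose columns are sequences of columns. Let $G(r,c)$ be the set of outcomes whose probability under $g^\nu(r^\nu,c^\nu)$ does not tend to zero. Since $X$ is finite, this set is nonempty, and
\[
G(r,c)\subseteq B\quad\Longleftrightarrow\quad g^\nu(B\mid r^\nu,c^\nu)\to1.
\]
In $g^\nu$ we have $Q_j\geq-1/\nu$ for all $j\geq1$. Choosing maximizing messages for each $\nu$ therefore gives \ref{T1} and \ref{T2}. Taking limits in \eqref{eq:hscore} and \eqref{eq:vscore} gives \ref{T3} and \ref{T4}. By Lemma~\ref{lem:table}, the machine does not reject. This proves (ii), and the last assertion follows from \ref{U2}.
\end{proof}

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:array}}\label{app:array}

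\begin{proof}
I may assume that the tape is indexed by $\mathbb Z$, that the head starts at $0$, and that the head stays put at every other step. Let $\xi_d(j)$ record the symbol in cell $j$ at date $d$, together with the machine's state if the head is there. If the machine is in an accepting state, the head's cell becomes a new symbol $\top$ at the next date. If it is in a rejecting state, the cell becomes $\bot$. Thereafter, the new symbol spreads one cell in each direction at each date.

These records lie in a finite alphabet $\Sigma$. From the machine one can compute a map $\delta\colon\Sigma^3\to\Sigma$ with
\[
\xi_{d+1}(j)=\delta\bigl(\xi_d(j-1),\xi_d(j),\xi_d(j+1)\bigr).
\]
Moreover, $\xi_d(j)$ is the blank symbol $\square$ whenever $|j|>d$.

Let $\Gamma\coloneqq\Sigma^2$ and, for $k,l\geq0$, define the \textit{window}
\[
\gamma(k,l)\coloneqq\bigl(\xi_{k+l}(k-l-1),\ \xi_{k+l}(k-l)\bigr).
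\]
The windows with $k+l=d$ cover each of the cells $-d-1,\ldots,d$ exactly once. If $k=-1$ or $l=-1$, let $\gamma(k,l)$ be a new symbol $\#$. Set
\[
W\coloneqq(\Gamma\cup\{\#\})^2,\qquad w_0\coloneqq(\#,\#),\qquad\tau(k,l)\coloneqq\bigl(\gamma(k-1,l),\gamma(k,l-1)\bigr).
\]
Define $\phi\colon W\to\Gamma$ by $\phi(w_0)\coloneqq\gamma(0,0)$ and, for every other tile,
\[
\phi\bigl((a_1,a_2),(a_3,a_4)\bigr)\coloneqq\bigl(\delta(a_1,a_2,a_3),\delta(a_2,a_3,a_4)\bigr),
\]
reading $\#$ as $(\square,\square)$. For $(k,l)\neq(0,0)$, the tile $\tau(k,l)$ lists cells $k-l-2,\ldots,k-l+1$ at date $k+l-1$, and any cells represented by $\#$ are blank. Hence $\gamma=\phi\circ\tau$ on $\N^2$.

For a tile $w=(\omega_1,\omega_2)$, set
\begin{align*}
H(w)&\coloneqq\begin{cases}
\varnothing,&\text{$\phi(w)$ contains $\bot$},\\
\{(\phi(w),\#)\},&\text{$\phi(w)$ does not contain $\bot$, and $\omega_2=\#$},\\
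\{\phi(w)\}\times\Gamma,&\text{otherwise},
\end{cases}\\
V(w)&\coloneqq\begin{cases}
\{(\#,\phi(w))\},&\omega_1=\#,\\
\Gamma\times\{\phi(w)\},&\text{otherwise}.
\end{cases}
\end{align*}

For (i), if $k,l\geq1$, a tile in the intersection has first coordinate $\gamma(k-1,l)$ and second coordinate $\gamma(k,l-1)$. If $l=0$, then $\tau(k-1,0)$ has second coordinate $\#$, so $H(\tau(k-1,0))\subseteq\{\tau(k,0)\}$. The case $k=0$ is the same with $V$.

For (ii), the definitions give $\tau(k,l+1)\in V(\tau(k,l))$ always, and $\tau(k+1,l)\in H(\tau(k,l))$ exactly when $\gamma(k,l)$ does not contain $\bot$. Some window contains $\bot$ exactly when the machine rejects.

For (iii), suppose first that the machine accepts, with $\xi_{d_0}(j_0)=\top$. Then $\xi_d(j)=\top$ whenever $|j-j_0|\leq d-d_0$, so $\gamma(k,l)=(\top,\top)$ whenever $2\min\{k,l\}\geq d_0+|j_0|+1$. Thus $\tau$ is constant on $\{k,l\geq K_0\}$ for some $K_0$.

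Each sequence $\gamma(\cdot,l)$ is eventually periodic, by induction from the constant sequence at $l=-1$. Indeed, once $\gamma(\cdot,l-1)$ has period $N'$, the pair $(\gamma(k,l),k\bmod N')$ evolves under a fixed map of a finite set. The same holds for each $\gamma(k,\cdot)$, and hence for each line of $\tau$. Choose $K\geq K_0$ and $N$ that work for the finitely many lines with index below $K_0$. This gives \eqref{eq:periodic}.

Suppose instead that the machine runs forever. At each date $d$, exactly one window $\gamma(k,l)$ with $k+l=d$ contains the head. Since the head rests at every other step, $|k-l|\leq d/2+2$, so both indices tend to infinity with $d$. If \eqref{eq:periodic} held, then for large $d$ both $\gamma(k+N,l)$ and $\gamma(k,l+N)$ would contain the head. These are different windows at the same date, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:table}}\label{app:table}

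\begin{proof}
Use \ref{T2} to fix two choice functions. For each row $r$ with an entry contained in $I_0$, choose a column $\chi(r)$ with $G(r,\chi(r))\subseteq I_1$. For each column $c$ with an entry contained in $I_1$, choose a row $\rho(c)$ with $G(\rho(c),c)\subseteq I_0$. Take $(r_0,c_0)$ from \ref{T1}, and set $c_{k+1}\coloneqq\chi(r_k)$ and $r_{k+1}\coloneqq\rho(c_{k+1})$. Then
\[
G(r_k,c_k)\subseteq I_0\quad\text{and}\quad G(r_k,c_{k+1})\subseteq I_1\qquad\text{for all }k.
\]
Apply \ref{T3} with $(r,r',c,c')=(r_k,r_{k+1},c_{k+1},c_l)$ and \ref{T4} with $(r,r',c,c')=(r_l,r_k,c_l,c_{l+1})$. Whenever $G(r_k,c_l)\subseteq Y(w)$, this yields
\begin{equation}\label{eq:propagate}
G(r_{k+1},c_l)\subseteq Y(H(w))\quad\text{and}\quad G(r_k,c_{l+1})\subseteq Y(V(w)).
\end{equation}

We have $G(r_0,c_0)\subseteq Y(w_0)$. Induction on $k+l$, using \eqref{eq:propagate} and Lemma~\ref{lem:array}(i), gives $G(r_k,c_l)\subseteq Y(\tau(k,l))$ for all $k,l$. Entries are nonempty, so \eqref{eq:propagate} now shows that $\tau$ fits. Hence the machine does not reject.

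If $A_1$ is finite, the recursion $r_{k+1}=\rho(\chi(r_k))$ makes $(r_k)$ eventually periodic, and then $(c_k)$ is eventually periodic with the same period. The entry $G(r_k,c_l)$ determines $\tau(k,l)$, so \eqref{eq:periodic} holds. The machine therefore does not run forever, and so it accepts.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:necessity}}\label{app:necessity}

\begin{proof}
Fix a BNE, and take it to be pure if implementation is in pure strategies. It produces $x^\circ$ in the seed block, which gives \ref{T1}.

\begin{claim}\label{claim:obey}
The mechanism obeys every rule.
\end{claim}
\begin{proof}
A type's expected utility depends only on play in his own block. So if I replace play in one block by pure strategies that are best replies to each other, I obtain another BNE. It is pure if the original was.

Suppose a growth rule $(i,x,B)$ fails at $(r,c)$. Let the two types in its block send $r$ and $c$. Both get 100. That is the highest utility of the agent who is not the mover. The mover could do better only by reaching $B$, which he cannot do. This BNE produces $x$ where $f$ prescribes $(C_1,C_1)$, a contradiction.

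Suppose a pattern rule $P$ occurs at $r_1,r_2,c_1,c_2$. In its block, let type $\alpha$ of agent 1 send $r_\alpha$, and type $\beta$ of agent 2 send $c_\beta$. Every type gets his highest utility with probability one. This BNE produces the tile outcome $P_{11}$ where $f$ prescribes an exit outcome, again a contradiction.
\end{proof}

The growth rules give \ref{T2}. By \ref{P1}, tile outcomes in the same row give agent 1 the same label, and those in the same column give agent 2 the same label.

Suppose \ref{T3} fails. Then a matrix $P$ of the form \ref{P2} occurs, and it is enough to show that it satisfies \eqref{eq:diagonals}. The entries $P_{11}\in J_1$ and $P_{21}\in J_0$ share a column, so they give agent 2 the same label. By the definition of tile outcomes, they then give agent 1 different labels. Hence no row contains both, which gives $P_{22}\neq P_{11}$ and $P_{12}\neq P_{21}$. This contradicts Claim~\ref{claim:obey}.

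If \ref{T4} fails, a matrix of the form \ref{P3} occurs. Its entries $P_{11}\in J_0$ and $P_{12}\in J_1$ give agent 1 the same label, and so give agent 2 different labels. No column contains both, which again gives \eqref{eq:diagonals} and a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sufficiency}}\label{app:sufficiency}

\begin{proof}
I first check the rules.

\begin{claim}\label{claim:shift}
A shift mechanism obeys every rule. For each growth rule $(i,x,B)$, each message of the mover produces $x$ against at most one message of the other agent.
\end{claim}
\begin{proof}
The outcomes in $J_0$ lie at the cells $(r,r)$, and those in $J_1$ at the cells $(r,r^+)$, for $r\in Z$. Agent 2 can move from $(r,r)$ to $(r,r^+)$, and agent 1 from $(r,r^+)$ to $(r^+,r^+)$. Each column has at most one entry in $J_0$, and each row at most one in $J_1$. This proves both assertions about growth rules.

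No matrix \ref{P1} occurs, because an agent's label depends only on his message. An occurrence of \ref{P2} would have all four messages in $Z$ and $r_2=c_1=r_1^+$. An occurrence of \ref{P3} would have all four in $Z$ and $c_2=r_1^+=c_1^+$. Both contradict \eqref{eq:fit}.
\end{proof}

Sending $\kappa(t_i)$ gives type $t_i$ exactly 90, whatever the other agent does. Any other message gives him a different label, and so yields only the utility from outcomes that he likes or, for a mover, from outcomes in $B$. Such a message always yields zero in the seed block. In every other block, it yields zero when the opponent sends the block's exit. Thus any deviation from $\sigma^*$ lowers a type's utility from 90 to 0, and $\sigma^*$ is a strict BNE.

Now let $\sigma$ be a profile in which no type can gain more than 2 by replacing a message he uses. Every message used then yields at least 88. In particular, the seed types send $0$.

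\begin{claim}\label{claim:pattern}
In the block of a pattern rule $P$, every type uses only the assigned exit $e$.
\end{claim}
\begin{proof}
Suppose some type uses only $e$. Each of the two opposing types then gets at most 50 from any other message, so both use only $e$. So then does the fourth type.

It remains to rule out that all four types use messages other than $e$. In that case, condition each type's distribution on not sending $e$, and draw $r_1,r_2,c_1,c_2$ independently from the four conditional distributions.

Fix a type and a message other than $e$ that he uses. He meets each opposing type with probability $1/2$, and the message yields at least 88. So under $\sigma$, his probabilities of not liking the outcome against the two opposing types sum to at most $0.24$. He never likes the outcome against $e$, so conditioning the opposing types on not sending $e$ cannot raise this sum.

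Average over his own message and add over the four types. The probability that some type does not like one of his two outcomes is at most $0.96$. Hence there is a draw in which each $g(r_\alpha,c_\beta)$ is liked by both type $\alpha$ of agent 1 and type $\beta$ of agent 2. By \eqref{eq:diagonals}, the only outcome that both like is $P_{\alpha\beta}$. So $P$ occurs, contradicting Claim~\ref{claim:shift}.
\end{proof}

\begin{claim}\label{claim:growth}
In the block of a growth rule $(i,x,B)$, both types use only $C_1$.
\end{claim}
\begin{proof}
Let $j$ be the agent who is not the mover. If he uses only $C_1$, so does the mover. Suppose instead that he sends some $a\neq C_1$ with probability $q>0$. This message must produce $x$ with probability at least $0.88$. By Claim~\ref{claim:shift}, different messages of agent $j$ produce $x$ against disjoint sets of the mover's messages. So $j$ uses no message besides $a$ and $C_1$.

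The mover uses some message that produces $x$ against $a$. It yields $100q$, so $100q\geq88$. By Claim~\ref{claim:shift}, he has another message that produces an outcome in $B$ against $a$. That message yields $200q$, a gain of at least 88. This is a contradiction.
\end{proof}

Claims~\ref{claim:pattern} and~\ref{claim:growth} give $\sigma=\sigma^*$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:variants}}\label{app:variants}

\begin{proof}
For (i), I use the familiar device of moving the prior into the utilities. Make the prior uniform on $T$. Keep the utilities when both types lie in the same block, and set them to zero otherwise. Each type's expected utility is multiplied by a positive constant, so every mechanism has the same BNE as before. Implementation in the new environment therefore implies implementation in the old one. Shift mechanisms still implement $f$, because $\sigma^*$ produces $f(t)$ at every $t\in T$.

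For (ii), return to the original prior. In the block of a pattern rule $P$, let both agents like only $P_{\alpha\beta}$ at the type profile $(\alpha,\beta)$. The proofs of Lemmas~\ref{lem:necessity} and~\ref{lem:sufficiency} are unchanged. Now alter each utility by at most 1.

In each deviation considered in Claim~\ref{claim:obey}, the outcome either stays the same or changes from one worth at least 99 to one worth at most 91. So Lemma~\ref{lem:necessity} still holds. In a shift mechanism, $\sigma^*$ remains a strict BNE. In any BNE for the altered utilities, no replacement of a used message gains more than 2 under the unaltered ones, so the BNE is $\sigma^*$. The conclusions thus hold for all such alterations. Choose one that is rational, is smaller than 1, and breaks every tie.

For (iii), divide the agents into two teams, with agent 1 on the first and agent 2 on the second. Every member of team $i$ has the same realized type and the same utility as agent $i$, and $f$ depends on $(t_1,t_2)$ as before. If $n\geq4$, give each team at least two members. A shift mechanism implements $f$ when each additional agent is given a single message.

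Conversely, take any implementing mechanism. Call the message profiles of the first team rows, and those of the second team columns. The profiles constructed in Claim~\ref{claim:obey} admit no profitable change of a row or column, and so no profitable deviation by an individual. The proof of Lemma~\ref{lem:necessity} therefore applies, as does Lemma~\ref{lem:table}.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:scores} and~\ref{lem:guarantee}}\label{app:lotteries}

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
Put $\bar Z\coloneqq Z\cup\{C_1\}$ and $C_1^+\coloneqq C_1$. The outcomes in $I_0$ lie exactly at the cells $(r,r)$, and those in $I_1$ at the cells $(r,r^+)$, for $r\in\bar Z$. The anchors $\mathsf z$ and $\mathsf o$ have the strictly dominant messages $C_1$ and $0$, so $\Pi_0=\Pi_1=0$.

Let $q\coloneqq[I_0]_{\mathsf h,\mathsf p}$. If $q\leq2/3$, then $\Pi_2\geq0$. Suppose $q>2/3$. Each column has at most one entry in $I_0$, so type $\mathsf h$ of agent 1 sends some $r\in\bar Z$ with probability at least $q$. The unconditional probability of $r$ then exceeds $\frac34\cdot\frac23=\frac12$. Agent 2's seeker gets more than $1/2$ from the column $r^+$. Every other column fails against $r$ and gives him less than $1/2$. So he sends $r^+$, and $\Pi_2\geq2-3q+q\geq0$.

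Likewise, let $q\coloneqq[I_1]_{\mathsf p,\mathsf h}$, and again suppose $q>2/3$. Each row has at most one entry in $I_1$, so type $\mathsf h$ of agent 2 sends some $c\in\bar Z$ with probability at least $q$. Agent 1's seeker then sends the row $c$, and $\Pi_3\geq2-2q\geq0$.

Each remaining score is an average of its values at pure messages $r,r',c,c'$ of the four types involved. Such a value of \eqref{eq:hscore} is negative only if
\[
g(r,c)\in I_1,\quad g(r',c)\in I_0,\quad g(r,c')\in Y(w),\quad g(r',c')\notin Y(H(w)).
\]
The third condition puts $r$ and $c'$ in $Z$, and the first two give $r'=c=r^+$. This contradicts \eqref{eq:fit}. For \eqref{eq:vscore}, the condition $g(r',c)\in Y(w)$ puts $r'$ and $c$ in $Z$. The first two conditions give $c'=r^+=c^+$, which again contradicts \eqref{eq:fit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guarantee}]
Each idle type of each agent appears in exactly one score. So I can assign the idle types messages that attain all the minima defining the $Q_j$ at once. With these messages fixed, the remaining types play a finite game, which has a mixed equilibrium. The idle types are indifferent, so the result is a BNE, and it satisfies $\Pi_j\leq Q_j$ for every $j$.

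Let $\eta\coloneqq-Q_0\geq0$, and take a cell $(r,c)$ at which $z$ has probability $1-\eta$. I claim that $Q_j\leq3\eta$ for every $j\geq1$. This is clear for $Q_1\leq0$. For the other scores, consider letting the idle types of agent 1 send $r$ and those of agent 2 send $c$. The outcome $z$ belongs to both $I_0$ and $I_1$ and is not a tile outcome. Hence $\Pi_2$ and $\Pi_3$ are at most $2-3(1-\eta)+1=3\eta$, while \eqref{eq:hscore} and \eqref{eq:vscore} are at most $2-2(1-\eta)+\eta=3\eta$.

The guarantee is therefore at most
\[
(3m+1)Q_0+\sum_{j=1}^mQ_j=-\eta-\sum_{j=1}^m(3\eta-Q_j)\leq0.
\]
If the guarantee is at least $-\varepsilon$, each nonnegative term $3\eta-Q_j$ is at most $\varepsilon$, and so $Q_j\geq-\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abreu and Matsushima(1992)]{AbreuMatsushima1992}
Abreu, D., and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Incomplete information. Mimeo, Princeton University.

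\bibitem[B\"orger et~al.(1997)]{BGG1997}
B\"orger, E., E. Gr\"adel, and Y. Gurevich (1997). \textit{The Classical Decision Problem}. Springer.

\bibitem[B\"uchi(1962)]{Buchi1962}
B\"uchi, J. R. (1962). Turing-machines and the Entscheidungsproblem. \textit{Mathematische Annalen} 148, 201--213.

\bibitem[Chen et~al.(2022)]{CKSX2022}
Chen, Y.-C., T. Kunimoto, Y. Sun, and S. Xiong (2022). Maskin meets Abreu and Matsushima. \textit{Theoretical Economics} 17, 1683--1717.

\bibitem[Conitzer and Sandholm(2002)]{ConitzerSandholm2002}
Conitzer, V., and T. Sandholm (2002). Complexity of mechanism design. \textit{Proceedings of the 18th Conference on Uncertainty in Artificial Intelligence}, 103--110.

\bibitem[Dutta and Sen(1991)]{DuttaSen1991}
Dutta, B., and A. Sen (1991). A necessary and sufficient condition for two-person Nash implementation. \textit{Review of Economic Studies} 58, 121--128.

\bibitem[Dutta and Sen(1994a)]{DuttaSen1994a}
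Dutta, B., and A. Sen (1994a). Bayesian implementation: The necessity of infinite mechanisms. \textit{Journal of Economic Theory} 64, 130--141.

\bibitem[Dutta and Sen(1994b)]{DuttaSen1994b}
Dutta, B., and A. Sen (1994b). 2-person Bayesian implementation. \textit{Economic Design} 1, 41--54.

\bibitem[Jackson(1991)]{Jackson1991}
Jackson, M. O. (1991). Bayesian implementation. \textit{Econometrica} 59, 461--477.

\bibitem[Jackson(1992)]{Jackson1992}
Jackson, M. O. (1992). Implementation in undominated strategies: A look at bounded mechanisms. \textit{Review of Economic Studies} 59, 757--775.

\bibitem[Kahr et~al.(1962)]{KahrMooreWang1962}
Kahr, A. S., E. F. Moore, and H. Wang (1962). Entscheidungsproblem reduced to the $\forall\exists\forall$ case. \textit{Proceedings of the National Academy of Sciences} 48, 365--377.

\bibitem[Kunimoto(2019)]{Kunimoto2019}
Kunimoto, T. (2019). Mixed Bayesian implementation in general environments. \textit{Journal of Mathematical Economics} 82, 247--263.

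\bibitem[Maskin(1999)]{Maskin1999}
Maskin, E. (1999). Nash equilibrium and welfare optimality. \textit{Review of Economic Studies} 66, 23--38.

\bibitem[Mookherjee and Reichelstein(1990)]{MookherjeeReichelstein1990}
Mookherjee, D., and S. Reichelstein (1990). Implementation via augmented revelation mechanisms. \textit{Review of Economic Studies} 57, 453--475.

\bibitem[Moore and Repullo(1990)]{MooreRepullo1990}
Moore, J., and R. Repullo (1990). Nash implementation: A full characterization. \textit{Econometrica} 58, 1083--1099.

\bibitem[Novikov(2026)]{Novikov2026}
Novikov, D. A. (2026). Mechanism design and active systems theory: 60 years of parallel development. arXiv:2611.21803.

\bibitem[Palfrey and Srivastava(1989)]{PalfreySrivastava1989}
Palfrey, T. R., and S. Srivastava (1989). Implementation with incomplete information in exchange economies. \textit{Econometrica} 57, 115--134.

\bibitem[Postlewaite and Schmeidler(1986)]{PostlewaiteSchmeidler1986}
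Postlewaite, A., and D. Schmeidler (1986). Implementation in differential information economies. \textit{Journal of Economic Theory} 39, 14--33.

\bibitem[Rogers(1967)]{Rogers1967}
Rogers, H. (1967). \textit{Theory of Recursive Functions and Effective Computability}. McGraw-Hill.

\bibitem[Serrano and Vohra(2010)]{SerranoVohra2010}
Serrano, R., and R. Vohra (2010). Multiplicity of mixed equilibria in mechanisms: A unified approach to exact and approximate implementation. \textit{Journal of Mathematical Economics} 46, 775--785.

\bibitem[Sj\"ostr\"om(1991)]{Sjostrom1991}
Sj\"ostr\"om, T. (1991). On the necessary and sufficient conditions for Nash implementation. \textit{Social Choice and Welfare} 8, 333--340.

\bibitem[Tarski(1951)]{Tarski1951}
Tarski, A. (1951). \textit{A Decision Method for Elementary Algebra and Geometry}. University of California Press.

\bibitem[Whitmeyer(2026)]{Whitmeyer2026}
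Whitmeyer, M. (2026). Principal revelations of the revelation principle. arXiv:2611.30612.

\end{thebibliography}
\end{document}
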